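\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fM}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Multiplier ideals in polynomial time]{Multiplier ideals on rational surface singularities in polynomial time}
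\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how hard it is to compute multiplier ideals on a surface with a rational singularity from a log-resolution. If there are $r$ exceptional curves, the classical unloading procedure may need a number of steps that is exponential in $r$. We give an algorithm that finds the antinef closure of any divisor, and hence any multiplier ideal, with $O(r^3)$ arithmetic operations. It rests on a bound valid for every normal surface singularity: on the minimal resolution, the antinef closure differs from the Zariski decomposition by at most a linear function of $r$ and of the arithmetic genus. We also prove that antinef closures are NP-hard to compute on arbitrary normal singularities, and that finding the $i$-th distinct jumping number is \#P-hard already on a smooth surface.
\end{abstract}

\maketitle

\section{Introduction}

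Let $X$ be a complex surface with at worst a rational singularity at a point $O$, and let $\fa\subseteq\cO_{X,O}$ be an ideal. As the exponent $\lambda$ grows, the \emph{multiplier ideals} $\J(\fa^\lambda)$ run through a chain
$$\J(\fa^{0})\varsupsetneq\J(\fa^{\lambda_1})\varsupsetneq\J(\fa^{\lambda_2})\varsupsetneq\cdots$$
whose steps take place at the \emph{jumping numbers} $\lambda_1<\lambda_2<\cdots$. By the work of Lipman \cite{Lip69}, each ideal in the chain is encoded by an antinef divisor on a log-resolution of $\fa$. The definition of $\J(\fa^\lambda)$ provides a divisor that is seldom antinef, so that computing the ideal amounts to computing an \emph{antinef closure}. The same operation produces Artin's fundamental cycle, the Hilbert functions of divisorial filtrations, and the effective multiplicities of a weighted cluster of infinitely near points. Our purpose is to settle its computational complexity.

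\vskip 2mm

A good deal is known about the jumping numbers themselves. On a smooth surface there are formulas of J\"arvilehto \cite{Jar11} and Naie \cite{Nai09} for simple ideals and branches, and of Hyry--J\"arvilehto \cite{HJ18} for complete ideals of finite colength. For rational singularities, Tucker \cite{Tuc10} gave an algorithm that extends ideas of Smith--Thompson \cite{ST07}. The multiplicity formula of \cite{AADG17} decides quickly whether a given number is a jumping number of an $\fM$-primary ideal.

\vskip 2mm

For the ideals, the closest work is that of Alberich-Carrami\~nana, \`Alvarez Montaner and Dachs-Cadefau \cite{AAD16}. They read the next jumping number off the antinef divisor of a multiplier ideal, and they obtain the next antinef divisor by \emph{unloading}. This procedure goes back to Enriques \cite{EC15} and to Laufer \cite{Lau72}, with variants in \cite{Cas00}, \cite{Reg97}, \cite{Nem05} and \cite{AAD16}. It always stops, but it is not efficient. We will see that on a smooth surface, for the very first multiplier ideal of a monomial ideal, all these variants can take a number of steps that is exponential in the number $r$ of exceptional curves.

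\vskip 2mm

Our main result, Theorem \ref{main}, states that on a rational singularity the antinef closure of any divisor can be computed in polynomial time. The algorithm uses $O(r^3)$ arithmetic operations, however large the coefficients and the self-intersections may be. In particular one can reach any member of the chain of multiplier ideals directly, together with the following jumping number and its minimal jumping divisor. On an arbitrary normal surface singularity the running time is polynomial in the size of the input and in the arithmetic genus $p_a$. To the best of our knowledge no polynomial algorithm was available, even for smooth surfaces.

\vskip 2mm

The geometric fact behind the algorithm is Theorem \ref{proximity}. The rational counterpart of the antinef closure is the Zariski decomposition, which is a matter of linear algebra. We prove that, when there are no $(-1)$-curves, the two differ in each coefficient by at most
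$$43\,r+73\,p_a .$$
The linear growth in $r$ cannot be improved. For comparison, the general proximity theorem of integer programming \cite{CGST86} gives a bound in terms of the minors of the intersection matrix, which may be exponentially large. In the presence of $(-1)$-curves our bound fails, and the algorithm contracts such a curve as soon as it would have to unload on it.

\vskip 2mm

Two hardness results mark the limits of the main theorem. Unless $\mathrm{P}=\mathrm{NP}$, the dependence on $p_a$ cannot be removed, because finding the fundamental cycle of a star-shaped graph is NP-hard (Theorem \ref{NP}). Moreover, although we can reach the multiplier ideal with a given \emph{exponent}, finding the jumping number $\lambda_i$ with a given \emph{index} is \#P-hard (Theorem \ref{count}). As in \cite{AAD16}, the log-resolution is part of the input throughout. We do not study the cost of producing it, we have not tried to optimize the constants, and we make no claims about higher dimensions.

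\vskip 2mm

The paper is arranged as follows. Section \S\ref{preli} fixes the notation and recalls what we need about unloading, Zariski decompositions and multiplier ideals. In Section \S\ref{bound} we prove the linear bound. Section \S\ref{alg} contains the algorithm and its consequences for multiplier ideals. The three lower bounds are established in Section \S\ref{lower}.

\section{Preliminaries}\label{preli}

Let $(X,O)$ be a germ of normal complex surface, not necessarily rational, with maximal ideal $\fM$. Let $\pi:X'\to X$ be a resolution with exceptional curves $E_1,\dots,E_r$. Their intersection matrix is negative definite. We write $\Lambda=\bigoplus\bZ E_i$ and $\Lambda_\bQ=\Lambda\otimes\bQ$. A divisor on $X'$ may also have an \emph{affine part}, formed by its non-exceptional components, and its coefficients may have either sign. The coefficient of $E_i$ in a $\bQ$-divisor $A$ is $v_i(A)$. The operations $\lfloor A\rfloor$, $\lceil A\rceil$ and $\{A\}=A-\lfloor A\rfloor$ act on each coefficient.

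\subsection{Dual graph and arithmetic genus}

Put $b_i=-E_i^2$. The relative canonical divisor $K_\pi=\sum k_iE_i\in\Lambda_\bQ$ is determined by the adjunction formula
$$\kappa_i:=K_\pi\cdot E_i=b_i-2+2p_a(E_i).$$
Thus $b_i\leqslant\kappa_i+2$. We have $\kappa_i=-1$ if $E_i$ is a $(-1)$-curve, $\kappa_i=0$ if it is a $(-2)$-curve, and $\kappa_i\geqslant1$ otherwise. Here a $(-b)$-curve is a smooth rational curve of self-intersection $-b$.

For $A\in\Lambda_\bQ$ let $\chi(A)=-\frac12A\cdot(A+K_\pi)$. Then
\begin{equation}\label{chi}
\chi(A+B)=\chi(A)+\chi(B)-A\cdot B,\qquad \chi(E_i)=1-p_a(E_i)\leqslant1.
\end{equation}
The \emph{arithmetic genus} $p_a$ of the singularity is the maximum of $1-\chi(A)$ over the nonzero effective $A\in\Lambda$. It is a non-negative integer that does not depend on the resolution \cite{Wag70}, and it is $0$ at a smooth point. In particular
\begin{equation}\label{pa}
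\chi(A)\geqslant-p_a\qquad\text{for every effective }A\in\Lambda.
\end{equation}
By Artin \cite{Art66}, the singularity is rational if and only if $p_a=0$. In that case the exceptional curves of any resolution are smooth and rational, they cross normally, and their dual graph is a tree.

\vskip 2mm

Our algorithms see the resolution through its \emph{numerical data}: the dual graph with the integers $E_i\cdot E_j$ and $\kappa_i$. Integers are written in binary. An \emph{arithmetic operation} is a sum, difference, product, quotient, comparison or rounding of rational numbers.

\subsection{Antinef closures and unloading}

It will be convenient to work relative to a subset $S\subseteq\{1,\dots,r\}$, which we identify with the corresponding set of curves. A $\bQ$-divisor $A$ is \emph{$S$-antinef} if $A\cdot E_i\leqslant0$ for all $i\in S$. When $S$ consists of all the exceptional curves we drop it from the notation. The following facts are standard.

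\begin{lemma}\label{basic}
\begin{itemize}
\item[i)] An $S$-antinef $\bQ$-divisor supported on $S$ is effective.
\item[ii)] If $A\leqslant B$ and $v_i(A)=v_i(B)$, then $A\cdot E_i\leqslant B\cdot E_i$.
\item[iii)] The coefficientwise minimum of two $S$-antinef $\bQ$-divisors is $S$-antinef.
\end{itemize}
\end{lemma}

\begin{proof}
For i), write the divisor as $N=N^+-N^-$ with $N^\pm$ effective and without common components. Then $0\geqslant N\cdot N^-\geqslant-(N^-)^2$, so $N^-=0$. Part ii) holds because $B-A$ is effective and does not contain $E_i$, and iii) follows from ii).
\end{proof}

\begin{definition}
Let $A$ be a $\bQ$-divisor whose coefficients outside $S$ are integers. Its \emph{$S$-antinef closure} $\wt A^S$ is the least integral $S$-antinef divisor $B$ such that $B-A$ is effective and supported on $S$.
\end{definition}

Such divisors $B$ exist: add to $\lceil A\rceil$ a large multiple of an integral divisor on $S$ that meets every curve of $S$ negatively. There is a least one by Lemma \ref{basic} iii). If the affine part of an integral divisor $D$ is effective, then $\wt D$ is effective by Lemma \ref{basic} i), and it is the usual antinef closure.

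\vskip 2mm

An \emph{elementary step} on $S$ replaces an integral divisor $B$ by $B+E_i$, where $i\in S$ and $B\cdot E_i>0$. If $B\leqslant\wt A^S$, then Lemma \ref{basic} ii) shows that $B+E_i\leqslant\wt A^S$. Therefore elementary steps starting at $\lceil A\rceil$, taken in any order, end at $\wt A^S$, and $E_i$ is added exactly $v_i(\wt A^S-\lceil A\rceil)$ times. It also follows that
\begin{equation}\label{partial}
D\leqslant\wt D^S\leqslant\wt D
\end{equation}
for every integral $D$, so that $D$ and $\wt D^S$ have the same antinef closure.

\vskip 2mm

By an \emph{unloading step} we mean the replacement of $B$ by $B+\sum n_iE_i$, where the sum runs over some curves with $B\cdot E_i>0$ and $1\leqslant n_i\leqslant\lceil B\cdot E_i/b_i\rceil$. This covers all the variants cited in the introduction. The one in \cite[\S2.2]{AAD16} uses all such curves and the largest $n_i$. Every unloading step is a succession of elementary steps.

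\subsection{Zariski decomposition}

If rational coefficients are allowed, the closure is found by Zariski's procedure \cite{Zar62}. We recall it because we need to count its steps.

\begin{lemma}\label{zariski}
Let $D$ be an integral divisor. Among the $S$-antinef $\bQ$-divisors $B$ such that $B-D$ is effective and supported on $S$ there is a least one, $P_S(D)$. It is obtained by solving at most $\#S$ linear systems whose matrices are principal submatrices of the intersection matrix.
\end{lemma}

\begin{proof}
For $T\subseteq S$, let $P^T$ be the $\bQ$-divisor such that $P^T-D$ is supported on $T$ and $P^T\cdot E_i=0$ for $i\in T$. Start with $T=\emptyset$. As long as $P^T$ is not $S$-antinef, replace $T$ by the larger set $T'=T\cup\{i\in S\mid P^T\cdot E_i>0\}$. It suffices to check that $D\leqslant P^T\leqslant B$ holds throughout, for any $B$ as in the statement.

Assume this for $T$. The divisor $N=P^{T'}-P^T$ is supported on $T'$ and is $T'$-antinef, so $N\geqslant0$. Let $N'$ be the part of $B-P^T$ supported on $T'$. By Lemma \ref{basic} ii), $P^T+N'$ is $T'$-antinef. Hence so is $N'-N$, which gives $N'\geqslant N$ and $P^{T'}\leqslant B$.
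\end{proof}

Thus $-P_S(D)$ is the nef part of the Zariski decomposition of $-D$ with respect to $S$. Since $D\leqslant P_S(D)\leqslant\wt D^S$, the $S$-antinef closure of $P_S(D)$ is $\wt D^S$.

\subsection{Multiplier ideals}

Assume here that the singularity is rational. For a divisor $D$ with effective affine part, let $I_D$ be the stalk of $\pi_*\cO_{X'}(-D)$ at $O$. By Lipman \cite[\S\S12, 18]{Lip69}, we have $I_D=I_{\wt D}$ and $I_D\cdot\cO_{X'}=\cO_{X'}(-\wt D)$. If $D\in\Lambda$, then
\begin{equation}\label{colength}
\dim_\bC\cO_{X,O}/I_D=\chi(\wt D),
\end{equation}
see \cite[Proposition 3.7]{Reg97}.

\vskip 2mm

Let $\pi$ be a log-resolution of a nonzero ideal $\fa\subseteq\fM$. Write $\fa\cdot\cO_{X'}=\cO_{X'}(-F)$ with $F=\sum_{i=1}^se_iE_i$, where $E_{r+1},\dots,E_s$ are the affine components. We put $k_i=0$ for $i>r$, and $\rho_i=-F\cdot E_i$ for $i\leqslant r$. The multiplier ideal with exponent $\lambda\geqslant0$ is
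$$\J(\fa^\lambda)=\pi_*\cO_{X'}(\lceil K_\pi-\lambda F\rceil)=I_{D_\lambda},$$
where $D_\lambda$ is the antinef closure of $\lfloor\lambda F-K_\pi\rfloor$. This divisor controls the next jump.

\begin{theorem}[{\cite[Theorem 3.5, Corollaries 3.6 and 4.6]{AAD16}}]\label{next}
The smallest jumping number larger than $\lambda$ is
$$\min_{1\leqslant i\leqslant s}\frac{k_i+1+v_i(D_\lambda)}{e_i}.$$
Its minimal jumping divisor is the sum of the $E_i$ at which the minimum is attained.
\end{theorem}

Every jumping number $\lambda$ satisfies $\lambda e_i-k_i\in\bZ$ for some $i$. We will use the following partial converse, a special case of the criteria in \cite{ST07} and \cite{Tuc10}.

\begin{lemma}\label{dicritical}
If $\lambda e_i-k_i\in\bZ$ and $\lambda\rho_i\geqslant2$ for some $i\leqslant r$, then $\lambda$ is a jumping number.
\end{lemma}

\begin{proof}
The divisor $L=\lceil K_\pi-\lambda F\rceil+E_i$ has degree $-2+\lambda\rho_i+\{\lambda F-K_\pi\}\cdot E_i\geqslant0$ on $E_i\cong\bP^1$. Local vanishing gives $R^1\pi_*\cO_{X'}(L-E_i)=0$, so a nonzero section of $L$ on $E_i$ lifts. Hence $\J(\fa^{\lambda-\varepsilon})\supseteq\pi_*\cO_{X'}(L)\varsupsetneq\J(\fa^\lambda)$ for small $\varepsilon>0$.
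\end{proof}

\section{A linear bound for antinef closures}\label{bound}

In this section $(X,O)$ is any normal surface singularity. We fix a set $S$ of $n$ exceptional curves that \emph{contains no $(-1)$-curve}, so that $\kappa_i\geqslant0$ for $i\in S$. We want to measure how far an $S$-antinef $\bQ$-divisor can be from its $S$-antinef closure.

\vskip 2mm

The idea is that $\chi$ cannot increase while we unload, as in Laufer's computation sequences \cite{Lau72}, whereas the arithmetic genus bounds $\chi$ from below. We will compare the value of $\chi$ at the end of the unloading with its value half way there. Evaluating $\chi$ near one half of a cycle is a known device for the canonical cycle, see \cite{KN17}. We combine it with a random rounding, which removes all dependence on the self-intersections.

\vskip 2mm

For a rational number $y\geqslant0$ put
$$\psi(y)=\{y\}(1-\{y\}),\qquad\theta(y)=y^2-y+\psi(y).$$
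Then $0\leqslant\psi\leqslant\frac14$, and $\theta$ vanishes on $[0,1]$. For an effective $\bQ$-divisor $Y=\sum_{i\in S}y_iE_i$ define
\begin{align*}
q(Y)&=-Y^2-\sum_i\kappa_iy_i^2=\sum_i(b_i-\kappa_i)y_i^2-\sum_{i\neq j}(E_i\cdot E_j)\,y_iy_j,\\
\Psi(Y)&=2\chi(Y)+\sum_i\kappa_i\psi(y_i)=q(Y)+\sum_i\kappa_i\theta(y_i).
\end{align*}
Since $b_i-\kappa_i\leqslant2$, we have
\begin{equation}\label{small}
\Psi(Y)=q(Y)\leqslant2n\qquad\text{if }0\leqslant y_i\leqslant1\text{ for all }i.
\end{equation}

\begin{lemma}\label{rounding}
Every effective $\bQ$-divisor $Y$ supported on $S$ satisfies
$$\Psi(Y)\geqslant-\tfrac n2-2p_a.$$
\end{lemma}

\begin{proof}
Round each coefficient $y_i$ independently, up with probability $\{y_i\}$ and down otherwise. This gives a random effective divisor $W\in\Lambda$ whose $i$-th coefficient has mean $y_i$ and variance $\psi(y_i)$. The expected value of $2\chi(W)$ is therefore
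$$2\chi(Y)+\sum_ib_i\psi(y_i)=\Psi(Y)+\sum_i(b_i-\kappa_i)\psi(y_i)\leqslant\Psi(Y)+\tfrac n2.$$
By \eqref{pa} it is at least $-2p_a$.
\end{proof}

We can now control the curves with $\kappa_i>0$. We write $y^+=\max\{y,0\}$.

\begin{proposition}\label{heavy}
Let $A$ be an $S$-antinef $\bQ$-divisor with integer coefficients outside $S$, and let $Y=\wt A^S-A=\sum y_iE_i$. Then
$$\Psi(Y)\leqslant2n\qquad\text{and}\qquad\sum_{i\in S}\kappa_i\,(y_i-1)^+\leqslant4n+8p_a.$$
\end{proposition}

\begin{proof}
Consider an elementary step from $B$ to $B+E_i$ on the way from $\lceil A\rceil$ to $\wt A^S$. By \eqref{chi},
$$\chi(B+E_i-A)-\chi(B-A)=\chi(E_i)-B\cdot E_i+A\cdot E_i\leqslant1-1+0=0.$$
As $\lceil A\rceil-A=\{Y\}$, we get $\chi(Y)\leqslant\chi(\{Y\})$. The function $\psi$ depends only on the fractional part, so $\Psi(Y)\leqslant\Psi(\{Y\})\leqslant2n$ by \eqref{small}.

Now apply Lemma \ref{rounding} to $Y/2$. Since $q$ is a quadratic form,
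$$\sum_i\kappa_i\bigl(\theta(y_i)-4\theta(y_i/2)\bigr)=\Psi(Y)-4\Psi(Y/2)\leqslant4n+8p_a.$$
The number $\theta(y)-4\theta(y/2)=y+\psi(y)-4\psi(y/2)$ is always at least $y-1$, and it is $0$ when $y\leqslant1$. It is thus at least $(y-1)^+$, and we conclude because $\kappa_i\geqslant0$.
\end{proof}

This gives no bound at the $(-2)$-curves. To handle them we need two properties of the inverses of Cartan matrices.

\begin{lemma}\label{ADE}
Let $\Delta$ be a connected set of $d$ exceptional $(-2)$-curves, and let $(G_{ik})$ be the inverse of $(-E_i\cdot E_k)_{i,k\in\Delta}$. Then:
\begin{itemize}
\item[i)] $0\leqslant G_{ik}\leqslant3G_{kk}$ for all $i,k\in\Delta$.
\item[ii)] $v_i(U)^2\leqslant4d\,(-U^2)$ for every $\bQ$-divisor $U$ supported on $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $(-E_i\cdot E_k)$ is a Cartan matrix of type $A$, $D$ or $E$, and its inverse is listed in \cite[Planches I, IV--VII]{Bou68}. In type $A_d$ we have $G_{ik}=i(d+1-k)/(d+1)$ for $i\leqslant k$. In type $D_d$ we have $G_{ik}=\min\{i,k\}$ and $G_{i,d-1}=G_{id}=i/2$ for $i,k\leqslant d-2$, while $G_{d-1,d-1}=G_{dd}=d/4$ and $G_{d-1,d}=(d-2)/4$. In the exceptional types with $d=6,7,8$ the entries are positive, the largest one is $6$, $12$, $30$, and the largest ratio $G_{ik}/G_{kk}$ is $\frac32$, $2$, $3$, respectively. This proves i), and also that $G_{ii}\leqslant4d$.

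For ii), the divisor $E_i^*=\sum_kG_{ik}E_k$ satisfies $-U\cdot E_i^*=v_i(U)$ and $-(E_i^*)^2=G_{ii}$. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

We come to the main result of this section.

\begin{theorem}\label{proximity}
Let $S$ be a set of $n$ exceptional curves that contains no $(-1)$-curve, and let $A$ be an $S$-antinef $\bQ$-divisor with integer coefficients outside $S$. Then
$$0\leqslant v_i(\wt A^S-A)\leqslant43\,n+73\,p_a\qquad\text{for all }i\in S.$$
In particular this bounds the coefficients of $\wt D^S-P_S(D)$ for every integral divisor $D$.
\end{theorem}

\begin{proof}
Let $Y=\wt A^S-A=\sum y_jE_j$ and fix $i\in S$. If $\kappa_i\geqslant1$, Proposition \ref{heavy} gives $y_i\leqslant1+4n+8p_a$ and we are done. Assume then that $E_i$ is a $(-2)$-curve. Let $\Delta$ be the connected component containing $E_i$ of the set of $(-2)$-curves in $S$, and let $d$ and $G_{kl}$ be as in Lemma \ref{ADE}.

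For a $\bQ$-divisor $R$ supported on $S\smallsetminus\Delta$, let $H(R)$ be the $\bQ$-divisor supported on $\Delta$ such that $(R+H(R))\cdot E_k=0$ for all $k\in\Delta$. Its coefficients are
$$v_l(H(R))=\sum_{k\in\Delta}G_{lk}\,(R\cdot E_k),$$
so $H$ is linear and takes effective divisors to effective divisors. We divide the argument into three estimates.

\vskip 2mm

a) \emph{If $Y^\circ$ is the part of $Y$ outside $\Delta$, then $y_i\leqslant v_i(H(Y^\circ))+3n$.}

The divisor $A'=A+Y^\circ+H(Y^\circ)$ is $\Delta$-antinef, satisfies $A'\geqslant A$, and agrees with $\wt A^S$ outside $\Delta$. Let $B$ be its $\Delta$-antinef closure. The minimum of $B$ and $\wt A^S$ is $\Delta$-antinef by Lemma \ref{basic} iii). It is also $(S\smallsetminus\Delta)$-antinef by Lemma \ref{basic} ii), since it agrees with $\wt A^S$ there. As it is integral and at least $A$, the minimality of $\wt A^S$ gives $\wt A^S\leqslant B$. Putting $U=B-A'$, we obtain $y_i\leqslant v_i(H(Y^\circ))+v_i(U)$.

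Proposition \ref{heavy}, applied to $\Delta$ and $A'$, gives $-U^2=\Psi(U)\leqslant2d$. Hence $v_i(U)^2\leqslant8d^2$ by Lemma \ref{ADE} ii), and $v_i(U)\leqslant3n$.

\vskip 2mm

b) \emph{For $j\in S\smallsetminus\Delta$ we have $v_i(H(E_j))\leqslant9\kappa_j$.}

We may assume that $E_j$ meets $\Delta$, since otherwise $H(E_j)=0$. Then $E_j$ is not a $(-2)$-curve, so $\kappa_j\geqslant1$ and $b_j\leqslant\kappa_j+2\leqslant3\kappa_j$. The numbers $m_k=E_j\cdot E_k$, for $k\in\Delta$, are non-negative integers, and
$$0<-(E_j+H(E_j))^2=b_j-\sum_{k,l}G_{kl}m_km_l.$$
By Lemma \ref{ADE} i),
$$v_i(H(E_j))=\sum_kG_{ik}m_k\leqslant3\sum_kG_{kk}m_k^2\leqslant3b_j\leqslant9\kappa_j.$$

\vskip 2mm

c) \emph{For $R=\sum_{j\in S\smallsetminus\Delta}E_j$ we have $v_i(H(R))\leqslant4n+p_a$.}

Recall that $\theta(1)=0$, that $\kappa_k=0$ on $\Delta$, and that $R\cdot H(R)=-H(R)^2$. Therefore
$$\Psi(R+H(R))=q(R+H(R))=q(R)+H(R)^2.$$
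Lemma \ref{rounding} and \eqref{small} now give $-H(R)^2\leqslant\frac52n+2p_a$. By Lemma \ref{ADE} ii),
$$v_i(H(R))^2\leqslant10n^2+8np_a\leqslant(4n+p_a)^2.$$

\vskip 2mm

To finish, note that $Y^\circ\leqslant R+\sum_{j\in S\smallsetminus\Delta}(y_j-1)^+E_j$. The three estimates and Proposition \ref{heavy} yield
\[y_i\leqslant3n+(4n+p_a)+9(4n+8p_a)=43n+73p_a.\qedhere\]
\end{proof}

\begin{corollary}
On the minimal resolution of a normal surface singularity, every coefficient of the fundamental cycle $Z$ is at most $43r+73p_a$.
\end{corollary}

\begin{proof}
By definition $Z$ is the least nonzero antinef divisor in $\Lambda$. It is thus the antinef closure of $\varepsilon Z$ for every rational $0<\varepsilon<1$. Apply Theorem \ref{proximity} and let $\varepsilon$ tend to $0$.
\end{proof}

The next example shows that the linear growth in Theorem \ref{proximity} does occur.

\begin{example}
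Let $E_1,\dots,E_r$ be the chain of $(-2)$-curves resolving an $A_r$ singularity, with $r=2k-1$. Let $D$ be an affine curve that meets $E_k$ transversally at one general point. The coefficient of $P(D)$ at $E_i$ is $\frac12\min\{i,2k-i\}$.

Let $x_i=v_i(\wt D)$ and $x_0=x_{2k}=0$. This sequence of integers is symmetric and concave, and $2x_k-x_{k-1}-x_{k+1}\geqslant1$. Hence $x_i-x_{i-1}\geqslant1$ for all $i\leqslant k$, so $x_k\geqslant k$ and
$$v_k(\wt D-P(D))\geqslant\frac k2=\frac{r+1}4.$$
\end{example}

\section{An algorithm for antinef closures and multiplier ideals}\label{alg}

By Theorem \ref{proximity}, little unloading is left once the Zariski decomposition has been rounded up, as long as we stay away from $(-1)$-curves. A log-resolution usually has such curves, and we cannot contract them at the outset without losing information about the divisor. Nothing is lost, however, when the divisor meets the curve non-negatively.

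\begin{lemma}\label{contract}
Let $g:X'\to X''$ be the contraction of an exceptional $(-1)$-curve $E$, and let $D$ be an integral divisor with $D\cdot E\geqslant0$. If $C$ is the antinef closure of $g_*D$ on the resolution $X''$, then $\wt D=g^*C$.
\end{lemma}

\begin{proof}
Every divisor $B$ on $X'$ satisfies $g^*g_*B=B+(B\cdot E)E$. By the projection formula, both $g^*$ and $g_*$ take antinef divisors to antinef divisors. Since $g^*C\geqslant g^*g_*D\geqslant D$, we get $g^*C\geqslant\wt D$. Conversely $g_*\wt D\geqslant g_*D$ implies $g_*\wt D\geqslant C$. As $\wt D\cdot E\leqslant0$, it follows that $\wt D\geqslant g^*g_*\wt D\geqslant g^*C$.
\end{proof}

The contraction is easy to carry out on the numerical data. Put $m=D\cdot E$, and $t_i=E_i\cdot E$ for $E_i\neq E$. The images $\overline E_i=g_*E_i$ satisfy
\begin{equation}\label{update}
\overline E_i\cdot\overline E_j=E_i\cdot E_j+t_it_j,\qquad\overline\kappa_i=\kappa_i-t_i,\qquad g_*D\cdot\overline E_i=D\cdot E_i+mt_i.
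\end{equation}
If $C=g_*D+\sum n_i\overline E_i$, then $g^*C=D+\sum n_iE_i+(m+\sum t_in_i)E$.

\begin{algorithm}[Antinef closure]\label{A}
\leavevmode

\vskip 2mm

\noindent{\tt Input:} The numerical data of a resolution, and the integers $D\cdot E_i$ for an integral divisor $D$.

\noindent{\tt Output:} The coefficients of $\wt D-D$.

\vskip 2mm

Set $B=D$ and repeat the following round. In each round, $S$ is the set of exceptional curves on the current surface that are not $(-1)$-curves.

\begin{itemize}
\item[$\cdot$] {\bf Zariski decomposition:} Compute $P_S(B)$ as in Lemma \ref{zariski}.
\item[$\cdot$] {\bf Unloading:} Perform elementary steps on $S$, starting at $\lceil P_S(B)\rceil$, for as long as possible. Replace $B$ by the result.
\item[$\cdot$] {\bf Contraction:} If $B$ is antinef, pull it back to $X'$ and stop. Otherwise contract a $(-1)$-curve $E$ with $B\cdot E>0$, and replace $B$ by its image.
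\end{itemize}
\end{algorithm}

We can now prove our main result.

\begin{theorem}\label{main}
Algorithm \ref{A} computes the antinef closure of any divisor on any resolution of a normal surface singularity, in time polynomial in the size of the input and in $p_a$. If the singularity is rational, it runs in polynomial time and performs $O(r^3)$ arithmetic operations, with an absolute implied constant.
\end{theorem}

\begin{proof}
The first two parts of a round replace $B$ by $\wt B^S$, which has the same antinef closure by \eqref{partial}. If the new $B$ is not antinef, it meets positively some curve outside $S$, and this is a $(-1)$-curve. The output is therefore correct by Lemma \ref{contract}. Each round except the last removes a curve, so there are at most $r+1$ rounds.

\vskip 2mm

Next we count operations. A round solves at most $r$ linear systems in at most $r$ unknowns. By Theorem \ref{proximity}, it adds each curve at most $43r+73p_a$ times. The total is thus polynomial in $r$ and $p_a$.

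If the singularity is rational, the dual graph is a tree at every stage. Each linear system is then solved with $O(r)$ operations by eliminating the unknowns from the ends of the tree inwards. The pivots are nonzero because the matrix is definite. During the unloading we store the numbers $B\cdot E_i$ and a list of the $i\in S$ for which they are positive. Adding $E_i$ changes only the numbers at $E_i$ and at its neighbors. As the valences add up to less than $2r$ and $p_a=0$, the unloading costs $O(r^2)$ operations. The contraction \eqref{update} and the corresponding pull-back cost no more. This gives $O(r^2)$ operations per round and $O(r^3)$ in all.

\vskip 2mm

It remains to see that all the numbers involved have polynomial length. Under contraction the $b_i$ and $\kappa_i$ do not increase, while $b_i\geqslant1$, $\kappa_i\geqslant-1$ and $(E_i\cdot E_j)^2\leqslant b_ib_j$. So the numerical data remain bounded by the initial ones.

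Let $N\in\Lambda_\bQ$ satisfy $N\cdot E_i=-|\det(E_j\cdot E_k)|$ for all $i$. By Cramer's rule $N$ is integral and its coefficients have polynomial length. Moreover $\wt D-D\leqslant\max_i|D\cdot E_i|\cdot N$. If $B$ is any divisor met by the algorithm and $B'$ is its pull-back to $X'$, then $D\leqslant B'\leqslant\wt D$. This bounds the coefficients of $B'-D$. It also bounds the intersection numbers of $B$ with the remaining curves, since these are among the $B'\cdot E_i$. Finally, the linear systems have integer entries of polynomial length, and the numbers that occur in Gaussian elimination are quotients of their minors \cite[\S3.3]{Sch86}.
\end{proof}

Note that the algorithm does not need to know $p_a$. For multiplier ideals we obtain the following.

\begin{corollary}\label{mult}
Let $\fa$ be an ideal on a surface with a rational singularity, given by the numerical data of a log-resolution and by the divisor $F$. For any rational $\lambda\geqslant0$, the following can be computed in polynomial time, with $O(r^3+s)$ arithmetic operations:
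\begin{itemize}
\item[i)] the antinef divisor $D_\lambda$ of the multiplier ideal $\J(\fa^\lambda)$;
\item[ii)] the smallest jumping number larger than $\lambda$, and its minimal jumping divisor.
\end{itemize}
\end{corollary}

\begin{proof}
The divisor $K_\pi$ is the solution of one linear system on the dual graph. Apply Theorem \ref{main} to $\lfloor\lambda F-K_\pi\rfloor$, and then use Theorem \ref{next}.
\end{proof}

In particular, with Algorithm \ref{A} in place of unloading, the sequential method of \cite[Algorithm 3.8]{AAD16} spends $O(r^3+s)$ operations on each ideal of the chain.

\vskip 2mm

If $\fa$ is $\fM$-primary, the \emph{multiplicity} of a jumping number $\lambda$ is $\dim_\bC\J(\fa^{\lambda-\varepsilon})/\J(\fa^\lambda)$ for small $\varepsilon>0$. We record the next statement for comparison with Theorem \ref{count}.

\begin{corollary}\label{withmult}
Let $\fa$ be $\fM$-primary, and list its jumping numbers in increasing order, repeated according to their multiplicities. Given $j$ in binary, the $j$-th term of the list can be computed in polynomial time.
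\end{corollary}

\begin{proof}
By \eqref{colength}, we want the least $\lambda$ with $\chi(D_\lambda)-\chi(D_0)\geqslant j$. This condition is monotone in $\lambda$ and can be tested by Corollary \ref{mult}. Some $\rho_i$ is positive, so by Lemma \ref{dicritical} every interval $(c,c+1]$ with $c\geqslant2$ contains a jumping number. Hence $\lambda\leqslant j+2$. For each $i$, use bisection to find the least number of the form $(k_i+m)/e_i$ in $(0,j+2]$, with $m\in\bZ$, that satisfies the condition, if there is one. The smallest of these numbers is $\lambda$.
\end{proof}

\begin{remark}
Theorem \ref{main} applies to every divisor. On a rational singularity it therefore computes in polynomial time the fundamental cycle, mixed multiplier ideals, and the Hilbert functions \eqref{colength}. On a smooth surface it gives the Zariski factorization of $I_D$ for $D\in\Lambda$, whose exponents are the numbers $-\wt D\cdot E_i$. Since only the integers $D\cdot E_i$ are used, it also replaces the generalized Laufer algorithm \cite[Lemma 7.4]{Nem05}, which enters the computation of the Heegaard Floer invariants of the link.
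\end{remark}

\begin{example}\label{ex}
Let $\fa=(x^5,y^8)\subseteq\bC\{x,y\}$. The dual graph of its minimal log-resolution, with the self-intersections, is

\begin{center}
\begin{tikzpicture}[scale=1.2]
\draw (0,0)--(4,0);
\foreach \x/\n/\w in {0/1/3,1/3/3,2/5/1,3/4/2,4/2/3}{
\filldraw (\x,0) circle (1.6pt);
\draw (\x,-0.3) node {{\tiny $E_{\n}$}};
\draw (\x,0.3) node {{\small $-\w$}};}
\end{tikzpicture}
\end{center}

\noindent Listing coefficients in the order $E_1,\dots,E_5$, we have $K_\pi=(1,2,4,7,12)$ and $F=(5,8,15,24,40)$. The log-canonical threshold is $\lambda=\frac{13}{40}$, and $\lfloor\lambda F-K_\pi\rfloor=E_5$.

\vskip 2mm

$\bullet$ In the first round $S=\{1,2,3,4\}$ and $P_S(E_5)=(\frac18,\frac15,\frac38,\frac35,1)$. Its round-up $B=(1,1,1,1,1)$ is already $S$-antinef, but $B\cdot E_5=1$. We contract $E_5$.

\vskip 2mm

$\bullet$ Now $E_4$ is a $(-1)$-curve, and it is the only curve that meets $B=(1,1,1,1)$ positively. We contract it. In the third round the same happens with $E_3$.

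\vskip 2mm

$\bullet$ We are left with $E_1^2=-2$, $E_2^2=-1$ and $B=(1,1)$, which is antinef. Pulling back gives $D_\lambda=(1,1,2,3,5)$, the divisor of $\fM$.
\end{example}

\section{Lower bounds}\label{lower}

This section shows that Theorem \ref{main} is out of reach of unloading alone, and that two natural strengthenings of our results are false unless $\mathrm{P}=\mathrm{NP}$.

\subsection{The length of the unloading procedure}

Let $\varphi_0=0$, $\varphi_1=1$ and $\varphi_{i+1}=\varphi_i+\varphi_{i-1}$ be the Fibonacci numbers. Example \ref{ex} is the case $r=5$ of the following family.

\begin{proposition}\label{fib}
Let $r\geqslant3$ and $\fa_r=(x^{\varphi_r},y^{\varphi_{r+1}})$. The minimal log-resolution of $\fa_r$ has $r$ exceptional curves. If $\lambda$ is the log-canonical threshold, every sequence of unloading steps from $\lfloor\lambda F-K_\pi\rfloor$ to $D_\lambda$ has length at least $\varphi_r-1$.
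\end{proposition}

\begin{proof}
Put $a=\varphi_r$ and $b=\varphi_{r+1}$. By the Euclidean algorithm the minimal log-resolution is toric, and $E_i$ is the monomial valuation giving $x$ and $y$ the values $\varphi_{i+1}$ and $\varphi_i$, for $1\leqslant i\leqslant r$. Thus
$$e_i=\min\{a\varphi_{i+1},b\varphi_i\},\qquad k_i=\varphi_{i+1}+\varphi_i-1,\qquad\lambda=\tfrac1a+\tfrac1b.$$
Since $|a\varphi_{i+1}-b\varphi_i|=\varphi_{r-i}$, the number $\lambda e_i-k_i$ equals $1-\varphi_{r-i}/a$ or $1-\varphi_{r-i}/b$. Hence $\lfloor\lambda F-K_\pi\rfloor=E_r$. It follows that $\J(\fa_r^\lambda)=\fM$ and $v_r(D_\lambda)=\varphi_r$.

By \eqref{chi}, every divisor $B$ obtained from $E_r$ by elementary steps has $\chi(B)\leqslant1$. If we had $B\cdot E_i\geqslant2$, then $\chi(B+E_i)\leqslant0$, contradicting $p_a=0$. So $B\cdot E_i\leqslant1$ for all $i$, and an unloading step raises the coefficient of $E_r$ by at most one.
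\end{proof}

For $r=100$ this is more than $10^{20}$ steps. Rounding up the Zariski decomposition beforehand does not help. Indeed $P(E_r)\leqslant F/e_r$ has all its coefficients at most $1$, so the same argument applies. In particular Theorem \ref{proximity} fails if $(-1)$-curves are allowed.

\subsection{Singularities that are not rational}

Consider a star-shaped tree of smooth rational curves, with central curve $E_0$ of self-intersection $-b_0$. To a leg with self-intersections $-b_1,\dots,-b_l\leqslant-2$, read from the center outwards, we attach the \emph{slope} $w=1/(b_1-w')$. Here $w'$ is the slope of the leg with its first curve removed, and the empty leg has slope $0$. If $w_1,w_2,\dots$ are the slopes of the legs, the graph is negative definite exactly when $b_0>\sum w_j$. It is then the resolution graph of a weighted homogeneous singularity \cite{Pin77}. The following description of the fundamental cycle is well known.

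\begin{lemma}\label{star}
The coefficient of $E_0$ in the fundamental cycle is the least integer $z\geqslant1$ such that
$$\delta(z):=b_0z-\sum_j\lceil zw_j\rceil\geqslant0.$$
\end{lemma}

\begin{proof}
Fix the coefficient $z$ at $E_0$, and a leg of slope $w$. It suffices to show that $\lceil zw\rceil$ is the least possible coefficient at the first curve of the leg, for an integral exceptional divisor that is antinef on the leg.

By induction on the length, the $\bQ$-divisor orthogonal to the leg has coefficient $zw$ there. This gives the lower bound, by Lemma \ref{basic} i). Conversely, put $x_1=\lceil zw\rceil$. The integer $b_1x_1-z$ is at least $x_1(b_1-1/w)=x_1w'$, hence at least $x_2:=\lceil x_1w'\rceil$. This is the antinef condition at the first curve, and we continue in the same way along the leg.
\end{proof}

Problems involving sums of round-ups like $\delta(z)$ are known to be hard, by work of Lagarias \cite{Lag85} and of Eisenbrand--Rothvo{\ss} \cite{ER08}. We need instances whose \emph{graphs} are small, so we give a direct reduction.

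\begin{theorem}\label{NP}
Computing the fundamental cycle of a normal surface singularity from the dual graph of its minimal resolution is NP-hard. This holds even for star-shaped trees of rational curves whose self-intersections are written in unary. In particular, computing antinef closures is NP-hard.
\end{theorem}

\begin{proof}
We reduce from the clique problem \cite{Kar72}. Take a simple graph with $\nu$ vertices and $m$ edges, and an integer $2\leqslant c\leqslant\nu$. We must decide whether some $c$ vertices are pairwise adjacent. We may assume that $\mu=m-\binom c2\geqslant0$.

By the prime number theorem there is an $L_0>18m+12$, bounded by a polynomial in $\nu$, such that $[L_0,2L_0]$ contains at least $c\nu$ primes. Cut this interval into $c$ pieces whose endpoints are in the ratio $2^{1/c}$. One piece contains $\nu$ primes, and we assign a different one, $\ell_v$, to each vertex $v$. Let $L$ be the smallest of them. A product of $c$ of these primes is at most $2L^c$, and a product of $c+1$ of them is at least $L^{c+1}$. Since $\varphi_{t+2}\leqslant3\varphi_t$, we can choose $t\geqslant3$ such that $Q=\varphi_t\varphi_{t+1}$ satisfies $2L^c\leqslant Q\leqslant6L^c$. Note that $t=O(c\log L)$.

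\vskip 2mm

Start with the dual graph of the ideal $\fa_t$ of Proposition \ref{fib}, regarded as a star with two legs around its only $(-1)$-curve. Let $w_1,w_2$ be the slopes. The divisor $F$ of $\fa_t$ is orthogonal to both legs, and at the center it has coefficient $Q$ and intersection number $-1$. Therefore $1-w_1-w_2=1/Q$. The integer $\delta_0(z)=z-\lceil zw_1\rceil-\lceil zw_2\rceil$ then satisfies
\begin{equation}\label{delta0}
\frac zQ-2<\delta_0(z)\leqslant\frac zQ.
\end{equation}

For each edge $uv$, put $\alpha=\ell_u\ell_v$ and attach three copies of the following pair of legs: a single $(-\alpha)$-curve, and a chain of $\alpha-1$ curves of self-intersection $-2$. Their slopes are $1/\alpha$ and $1-1/\alpha$. Finally, set $b_0=1+3m$. Then $b_0-\sum w_j=1/Q>0$, so we have built in polynomial time the graph of a minimal resolution, with polynomially bounded self-intersections.

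The sum $\lceil z/\alpha\rceil+\lceil z-z/\alpha\rceil$ is $z$ if $\alpha$ divides $z$, and $z+1$ otherwise. Hence
$$\delta(z)=\delta_0(z)-3\bigl(m-\epsilon(z)\bigr),$$
where $\epsilon(z)$ is the number of edges $uv$ such that $\ell_u\ell_v$ divides $z$. By Lemma \ref{star}, it is enough to prove that there is a clique with $c$ vertices if and only if $\delta(z)\geqslant0$ for some $1\leqslant z\leqslant(3\mu+2)Q$.

\vskip 2mm

If there is such a clique, the product of its primes is at most $Q$. It thus has a multiple $z$ with $(3\mu+1)Q<z\leqslant(3\mu+2)Q$. Then $m-\epsilon(z)\leqslant\mu$, and $\delta_0(z)\geqslant3\mu$ by \eqref{delta0}. So $\delta(z)\geqslant0$.

Conversely, let $1\leqslant z\leqslant(3\mu+2)Q$ satisfy $\delta(z)\geqslant0$. By \eqref{delta0} we have $3(m-\epsilon(z))\leqslant3\mu+2$, whence $\epsilon(z)\geqslant\binom c2$. On the other hand $z\leqslant6(3m+2)L^c<L^{c+1}$, so at most $c$ of the primes $\ell_v$ divide $z$. The corresponding vertices span at least $\binom c2$ edges, and so they form a clique with $c$ vertices.

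\vskip 2mm

The last assertion holds because the fundamental cycle is the antinef closure of $E_0$.
\end{proof}

\subsection{Counting jumping numbers}

Corollary \ref{withmult} locates the $j$-th jumping number quickly when multiplicities are taken into account. Without them the situation is very different.

\begin{theorem}\label{count}
Let $\fa\subseteq\bC\{x,y\}$ be a complete $\fM$-primary monomial ideal, given by its dual graph and by the divisor $F$. The following problems are \#P-hard under polynomial time Turing reductions:
\begin{itemize}
\item[i)] counting the distinct jumping numbers of $\fa$ in $(2,3]$;
\item[ii)] computing the jumping number $\lambda_i$ from the index $i$, written in binary.
\end{itemize}
\end{theorem}

\begin{proof}
There are at most $3\sum e_j$ jumping numbers in $(0,3]$, so i) reduces to ii) by bisection on $i$. We reduce to i) the problem of counting the vertex covers of a simple graph, that is, the sets of vertices meeting every edge. This is the counting problem for monotone 2-SAT, which is \#P-complete \cite{Val79}. Let the graph have vertices $1,\dots,\nu$ and $m\geqslant2$ edges.

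\vskip 2mm

First we choose some integers, all of polynomial length. Put
$$M=2^{\nu+1}\nu!-1,\qquad q_v=M+2+v\,M\,\nu!,\qquad n=q_1\cdots q_\nu.$$
A prime dividing two of the $q_v$ would divide $M\nu!$ and then $M+2$, which is impossible. So the $q_v$ are pairwise coprime. They also satisfy $q_v\equiv2\pmod M$ and $q_v>m^2$.

If the $j$-th edge is $uv$, put
$$n_j=\frac n{q_uq_v},\qquad\gamma_j=j(2m-j),\qquad t_j=\gamma_jq_uq_v.$$
The $t_j$ are distinct, because $t_i=t_j$ with $i\neq j$ would force some $q_u$ to divide $\gamma_j\leqslant m^2$. Let $d=n\prod_{i<j}|t_i-t_j|$. The numbers $1+t_jd$ are coprime to $n$ and to each other. We define
$$e_j=n_j(1+t_jd)=n_j+\gamma_j\,nd,$$
so that $\gcd(e_i,e_j)=\gcd(n_i,n_j)$ for $i\neq j$.

\vskip 2mm

Now blow up the first $m$ infinitely near points of the line $y=0$. We get a chain $E_1,\dots,E_m$ with $E_m^2=-1$ and $E_j^2=-2$ for $j<m$. Let $F=\sum e_jE_j$. With the convention $n_0=0$, its excesses are
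$$\rho_j=2nd+2n_j-n_{j-1}-n_{j+1}\quad(j<m),\qquad\rho_m=nd+n_m-n_{m-1},$$
and all of them are positive. Hence $F$ is the antinef divisor of the complete ideal $\fa=I_F$, which is monomial because the blow-ups are toric.

The $k_j$ are integers. By Lemma \ref{dicritical}, a number $\lambda\in(2,3]$ is a jumping number of $\fa$ if and only if $\lambda e_j\in\bZ$ for some $j$. Let $C_e$ be the subgroup of order $e$ of $\bQ/\bZ$. The number of jumping numbers in $(2,3]$ is then
$$\#\bigcup_jC_{e_j}=\sum_j(e_j-n_j)+\#\bigcup_jC_{n_j},$$
where the equality holds because $C_{e_i}\cap C_{e_j}=C_{n_i}\cap C_{n_j}$ for $i\neq j$.

Inside $C_n=\bigoplus_vC_{q_v}$, the subgroup $C_{n_j}$ consists of the elements that vanish at both ends of the $j$-th edge. An element lies in none of these subgroups exactly when its support is a vertex cover. Therefore
$$n-\#\bigcup_jC_{n_j}=\sum_{W\text{ vertex cover}}\ \prod_{v\in W}(q_v-1)\equiv\#\{\text{vertex covers}\}\pmod M.$$
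As there are at most $2^\nu<M$ vertex covers, this congruence determines their number.
\end{proof}

\begin{thebibliography}{AADG17}

\bibitem[AAD16]{AAD16} M.~Alberich-Carrami\~nana, J.~\`Alvarez Montaner and F.~Dachs-Cadefau, \emph{Multiplier ideals in two-dimensional local rings with rational singularities}, Michigan Math. J. \textbf{65} (2016), 287--320; arXiv:1412.3605.

\bibitem[AADG17]{AADG17} M.~Alberich-Carrami\~nana, J.~\`Alvarez Montaner, F.~Dachs-Cadefau and V.~Gonz\'alez-Alonso, \emph{Poincar\'e series of multiplier ideals in two-dimensional local rings with rational singularities}, Adv. Math. \textbf{304} (2017), 769--792; arXiv:1412.3607.

\bibitem[Art66]{Art66} M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem[Bou68]{Bou68} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI}, Hermann, Paris, 1968.

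\bibitem[Cas00]{Cas00} E.~Casas-Alvero, \emph{Singularities of plane curves}, London Math. Soc. Lecture Note Ser. \textbf{276}, Cambridge Univ. Press, 2000.

\bibitem[CGST86]{CGST86} W.~Cook, A.~M.~H.~Gerards, A.~Schrijver and \'E.~Tardos, \emph{Sensitivity theorems in integer linear programming}, Math. Programming \textbf{34} (1986), 251--264.

\bibitem[EC15]{EC15} F.~Enriques and O.~Chisini, \emph{Lezioni sulla teoria geometrica delle equazioni e delle funzioni algebriche}, Zanichelli, Bologna, 1915.

\bibitem[ER08]{ER08} F.~Eisenbrand and T.~Rothvo{\ss}, \emph{Static-priority real-time scheduling: response time computation is NP-hard}, Proc. IEEE Real-Time Systems Symposium, 2008.

\bibitem[HJ18]{HJ18} E.~Hyry and T.~J\"arvilehto, \emph{A formula for jumping numbers in a two-dimensional regular local ring}, J. Algebra \textbf{516} (2018), 437--470; arXiv:1809.08845.

\bibitem[J\"ar11]{Jar11} T.~J\"arvilehto, \emph{Jumping numbers of a simple complete ideal in a two-dimensional regular local ring}, Mem. Amer. Math. Soc. \textbf{214} (2011), no.~1009.

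\bibitem[Kar72]{Kar72} R.~M.~Karp, \emph{Reducibility among combinatorial problems}, in: Complexity of Computer Computations, Plenum, New York, 1972, 85--103.

\bibitem[KN17]{KN17} J.~Koll\'ar and A.~N\'emethi, \emph{Durfee's conjecture on the signature of smoothings of surface singularities}, with an appendix by T.~de Fernex, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017), 787--798.

\bibitem[Lag85]{Lag85} J.~C.~Lagarias, \emph{The computational complexity of simultaneous Diophantine approximation problems}, SIAM J. Comput. \textbf{14} (1985), 196--209.

\bibitem[Lau72]{Lau72} H.~B.~Laufer, \emph{On rational singularities}, Amer. J. Math. \textbf{94} (1972), 597--608.

\bibitem[Lip69]{Lip69} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[Nai09]{Nai09} D.~Naie, \emph{Jumping numbers of a unibranch curve on a smooth surface}, Manuscripta Math. \textbf{128} (2009), 33--49.

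\bibitem[N\'em05]{Nem05} A.~N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. \textbf{9} (2005), 991--1042.

\bibitem[Pin77]{Pin77} H.~Pinkham, \emph{Normal surface singularities with $\bC^*$ action}, Math. Ann. \textbf{227} (1977), 183--193.

\bibitem[Reg97]{Reg97} A.~J.~Reguera, \emph{Curves and proximity on rational surface singularities}, J. Pure Appl. Algebra \textbf{122} (1997), 107--126.

\bibitem[Sch86]{Sch86} A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, Chichester, 1986.

\bibitem[ST07]{ST07} K.~E.~Smith and H.~M.~Thompson, \emph{Irrelevant exceptional divisors for curves on a smooth surface}, Contemp. Math. \textbf{448} (2007), 245--254.

\bibitem[Tuc10]{Tuc10} K.~Tucker, \emph{Jumping numbers on algebraic surfaces with rational singularities}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3223--3241.

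\bibitem[Val79]{Val79} L.~G.~Valiant, \emph{The complexity of enumeration and reliability problems}, SIAM J. Comput. \textbf{8} (1979), 410--421.

\bibitem[Wag70]{Wag70} P.~Wagreich, \emph{Elliptic singularities of surfaces}, Amer. J. Math. \textbf{92} (1970), 419--454.

\bibitem[Zar62]{Zar62} O.~Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. \textbf{76} (1962), 560--615.

\end{thebibliography}

\end{document}
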